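\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={33pc,605pt},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\mean}{\mathbb{E}}
\DeclareMathOperator{\prob}{\mathbb{P}}
\DeclareMathOperator{\Prob}{\mathrm{P}}

\begin{document}

\title[Annealed gradient estimates without entropy]
{Annealed gradient estimates without entropy for random walks among time-dependent conductances}
\author{Claude}
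\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the annealed bounds of Deuschel, Kumagai and Slowik on the first and second space derivatives of the heat kernel on $\Z^d$, for stationary time-dependent conductances that are bounded below and have a finite mean. The entropy method, together with the displacement bound on which it rests, is replaced by one deterministic energy inequality, with exponent $1+1/d$ and weight $1+t+|x|^2$. The proof also shows that the constants in the pointwise bounds depend only on the dimension and on the lower bound of the conductances.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a rough medium the gradient of the heat kernel need not decay as fast as the gradient of a Gaussian. If the medium is random and stationary, the Gaussian rate can be recovered by averaging over the medium. For uniformly elliptic coefficients such annealed estimates go back to Conlon and Naddaf \cite{CN00} and to Delmotte and Deuschel \cite{DD05}. Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY15} reached supercritical percolation clusters by controlling the gradient through increments of the entropy of the walk. Building on this idea, Deuschel, Kumagai and Slowik \cite{DKS23} obtained the sharp on-diagonal rates for time-dependent conductances that are bounded below and merely integrable. We know of no other proof of their theorem. The purpose of this note is to derive it directly from the heat equation. We prove two deterministic bounds on time integrals of the gradient, one in $\ell^2$ and one in $\ell^1$. Stationarity makes the annealed norms of the gradient monotone in time, so that these bounds hold at each fixed time as well.

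\subsection{The model}
Let $d\ge1$, let $|\cdot|$ be the $\ell^1$-norm on $\Z^d$, and let $E_d$ be the set of ordered pairs $(x,y)$ with $|x-y|=1$. An environment $\omega$ assigns a conductance $\omega_t(e)\in(0,\infty)$ to every $t\in\R$ and $e\in E_d$. We put $\omega_t(x,y):=0$ if $(x,y)\notin E_d$, and $\mu^\omega_t(x):=\sum_y\omega_t(x,y)$. The shifts and the time reversal of $\omega$ are
\[
  (\tau_{h,z}\omega)_t(x,y):=\omega_{t+h}(x+z,y+z),
  \qquad
  \tilde\omega_t(x,y):=\omega_{-t}(x,y).
\]
The environment is random, with law $\prob$ and expectation $\mean$.

\begin{assumption}\label{ass:law}
The map $(\omega,h,z)\mapsto\tau_{h,z}\omega$ is jointly measurable, and
\begin{enumerate}[(i)]
\item $\prob$ is invariant under $\tau_{h,z}$ for all $(h,z)\in\R\times\Z^d$;
\item $\prob$-a.s., $\omega_t(x,y)=\omega_t(y,x)$ for all $t,x,y$;
\item $m:=\mean[\mu^\omega_0(0)]<\infty$;
\item there is a constant $\lambda>0$ with $\prob[\omega_t(e)\ge\lambda]=1$ for all $t\in\R$, $e\in E_d$.
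\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:admissible}
These are the hypotheses of \cite[Theorem~1.6]{DKS23}, less ergodicity. Call $\omega$ \emph{admissible} if it is symmetric and every function $t\mapsto\omega_t(e)$, $e\in E_d$, is locally integrable and at least $\lambda$ almost everywhere. By Fubini's theorem, $\prob$-a.e.\ $\omega$ is admissible. Shifts and time reversal preserve admissibility, and the law of $\tilde\omega$ satisfies Assumption~\ref{ass:law} with the same $m$ and $\lambda$.
\end{remark}

For admissible $\omega$, let $\Prob^\omega_{s,x}$ be the law of the walk $X$ that starts from $x$ at time $s$ and has the time-dependent generator
\[
  (\mathcal L^\omega_tf)(x):=\sum_{y}\omega_t(x,y)\bigl(f(y)-f(x)\bigr).
\]
We kill the walk if it explodes. Explosion is in fact excluded almost surely, see \cite[Lemma~4.1]{ACDS18}, but this will not be used. For $s\le t$ set
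\[
  p^\omega_{s,t}(x,y):=\Prob^\omega_{s,x}[X_t=y],
  \qquad
  \bar p_{s,t}(x,y):=\mean\bigl[p^\omega_{s,t}(x,y)\bigr],
\]
and let $P^\omega_{s,t}$ be the operator with kernel $p^\omega_{s,t}$. The Markov property and the definition of the shifts give, for $s\le r\le t$,
\begin{equation}\label{eq:basic}
  P^\omega_{s,t}=P^\omega_{s,r}P^\omega_{r,t},
  \qquad
  p^{\tau_{h,z}\omega}_{s,t}(x,y)=p^\omega_{s+h,t+h}(x+z,y+z).
\end{equation}
Finally, with $B_n:=\{x:|x|\le n\}$, we abbreviate
\[
  u_t(x):=p^\omega_{0,t}(0,x),
  \qquad
  u^n_t(x):=\Prob^\omega_{0,0}\bigl[X_t=x,\ X_r\in B_n\text{ for all }r\in[0,t]\bigr].
\]
Thus $u^n_t$ vanishes outside $B_n$, $u^n_t\uparrow u_t$ as $n\to\infty$, and $\sum_xu_t(x)\le1$. We need two more standard facts, whose proof is recalled in the appendix.

\begin{lemma}\label{lem:kernel}
Let $\omega$ be admissible.
\begin{enumerate}[(i)]
\item For $x\in B_n$, the function $t\mapsto u^n_t(x)$ is locally absolutely continuous on $[0,\infty)$, and $\partial_tu^n_t(x)=(\mathcal L^\omega_tu^n_t)(x)$ for a.e.\ $t$.
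\item For $s\le t$ and $x,y\in\Z^d$, we have $p^\omega_{s,t}(x,y)=p^{\tilde\omega}_{-t,-s}(y,x)$.
\end{enumerate}
\end{lemma}

By (ii), the columns of $p^\omega_{s,t}$, like its rows, have sum at most one. Hence, by Jensen's inequality, $P^\omega_{s,t}$ is a contraction of $\ell^q(\Z^d)$ for every $q\ge1$.

\subsection{Main result}
For $|x|=1$ let $\nabla_{\!x}f(y):=f(y+x)-f(y)$. On functions of two space variables, $\nabla^1_{\!x}$ and $\nabla^2_{\!x}$ denote this difference in the first and in the second variable. The following statement contains \cite[Theorem~1.6]{DKS23}.

\begin{theorem}[Gradient estimates]\label{thm:main}
Under Assumption~\ref{ass:law} there are finite constants $C_1=C_1(d,\lambda)$ and $C_2=C_2(d,\lambda,m)$ with the following properties. Let $t\ge1$, $j\in\{1,2\}$, and $x,x',y,y'\in\Z^d$ with $|x|=|x'|=1$.
\begin{enumerate}[(i)]
\item The first derivatives satisfy
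\begin{equation}\label{eq:point}
  \mean\Bigl[\bigl|\nabla^j_{\!x}\,p^\omega_{0,t}(y,y')\bigr|^2\Bigr]^{1/2}
  \le C_1\,t^{-(d+1)/2}.
\end{equation}
\item For every $q\in[1,2]$,
\begin{equation}\label{eq:sum}
  \biggl(\sum_{z\in\Z^d}\mean\Bigl[\bigl|\nabla^j_{\!x}\,p^\omega_{0,t}(y,z)\bigr|^q\Bigr]\biggr)^{1/q}
  \le C_2\,t^{-(1+d(1-1/q))/2}.
\end{equation}
\item The second derivatives satisfy
\begin{equation}\label{eq:second}
  \bigl|\nabla^2_{\!x}\nabla^2_{\!x'}\,\bar p_{0,t}(y,y')\bigr|
  \le\mean\Bigl[\bigl|\nabla^1_{\!-x}\nabla^2_{\!x'}\,p^\omega_{0,t}(y,y')\bigr|\Bigr]
  \le C_1\,t^{-(d+2)/2}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The proof in \cite{DKS23} first bounds the mean displacement of the walk. This step uses non-explosion, the environment seen from the particle, a martingale decomposition and a maximal inequality of Kipnis--Varadhan type from \cite{KLO12}. It continues with two-sided bounds on the mean entropy, its concavity in time, a comparison of its increments with a distance between kernels, and a small-time limit. None of these steps appears below. We keep only Nash's on-diagonal argument \cite{Na58} and the splitting of the kernel at time $t/2$, which for (iii) is due to \cite{DD05}.

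Parts (i) and (iii), and the case $q=2$ of (ii), come out of Nash's argument at almost no cost. For them, Assumption~\ref{ass:law}-(iii) can be weakened to almost sure local integrability in time, with $p^\omega$ the kernel of the walk killed at explosion.
\end{remark}

\begin{remark}
Our tools are classical. Combining energy estimates with the semigroup property and stationarity is the approach of the uniformly elliptic theory, cf.\ \cite{DD05}. Polynomial weights on the diffusive scale are used for heat kernels and their gradients in \cite{GNO15} and, for bounded degenerate conductances, in \cite{MO16,GM18}. Testing an equation with a weighted power of its solution is Moser's device \cite{Mo64}. Bounding a gradient by the dissipation of an $L^q$-norm with $1<q\le2$ is an idea of Stein \cite{St70}, carried over to graphs by Dungey \cite{Du08}. Closest to our $\ell^1$-estimate is the work of Chen, Coulhon, Feneuil and Russ \cite[Sections~2 and~4]{CCFR17}. They use Stein's idea to bound the $L^1$-norm of the gradient of a time-homogeneous heat kernel, assuming pointwise off-diagonal bounds. No such bounds are available here. What takes their place is the choice of weight and exponent in Proposition~\ref{prop:l1}, for which the error term is linear in the conductances and free of the weight.
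\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:energy} contains the two deterministic estimates. In Section~\ref{sec:annealed} we average over the environment and prove Theorem~\ref{thm:main}. Lemma~\ref{lem:kernel} is checked in Appendix~\ref{app:kernel}. The letter $c$ denotes finite constants that depend only on $d$ and $\lambda$ and may change from line to line.

\section{Estimates for the gradient of the heat kernel}

\subsection{Energy estimates}\label{sec:energy}
Throughout this subsection $\omega$ is a fixed admissible environment, and $\|\cdot\|_q$ is the norm of $\ell^q(\Z^d)$. Given $f\colon\Z^d\to\R$, we orient each edge on which $f$ is not constant from the larger value to the smaller one, and write
\[
  D(f):=\bigl\{(x,y)\in E_d:f(x)>f(y)\bigr\},
  \qquad
  \|\nabla f\|_q^q:=\sum_{(x,y)\in D(f)}\bigl(f(x)-f(y)\bigr)^q.
\]
In particular, $\|\nabla_{\!x}f\|_q\le\|\nabla f\|_q$ whenever $|x|=1$. For finitely supported $f$ and $g$, the symmetry of $\omega$ gives
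\begin{equation}\label{eq:parts}
  \sum_xg(x)\,(\mathcal L^\omega_tf)(x)
  =-\sum_{(x,y)\in D(f)}\omega_t(x,y)\bigl(f(x)-f(y)\bigr)\bigl(g(x)-g(y)\bigr).
\end{equation}
The only result that we quote is Nash's inequality on $\Z^d$, see \cite{Na58,Ba17}: there is $C_{\mathrm N}=C_{\mathrm N}(d)$ such that, for all finitely supported $f$,
\begin{equation}\label{eq:nash}
  \|f\|_2^{2+4/d}\le C_{\mathrm N}\,\|\nabla f\|_2^2\,\|f\|_1^{4/d}.
\end{equation}

\begin{lemma}\label{lem:l2}
For all $s\in\R$, $t\ge0$ and $y,y'\in\Z^d$,
\begin{align}
  \|p^\omega_{s,s+t}(y,\cdot)\|_2^2+\|p^\omega_{s,s+t}(\cdot,y')\|_2^2
    &\le c\,(1+t)^{-d/2},\label{eq:l2}\\
  p^\omega_{s,s+t}(y,y')&\le c\,(1+t)^{-d/2},\label{eq:sup}\\
  \int_t^\infty\|\nabla u_r\|_2^2\,\md r&\le c\,(1+t)^{-d/2}.\label{eq:energy2}
\end{align}
\end{lemma}

\begin{proof}
Let $h(t):=\|u^n_t\|_2^2$. By Lemma~\ref{lem:kernel}-(i), \eqref{eq:parts}, \eqref{eq:nash} and $\|u^n_t\|_1\le1$, for a.e.\ $t$,
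\[
  h'(t)\le-2\lambda\,\|\nabla u^n_t\|_2^2\le-\frac{2\lambda}{C_{\mathrm N}}\,h(t)^{1+2/d}.
\]
So $(h^{-2/d})'\ge\kappa:=4\lambda/(dC_{\mathrm N})$ as long as $h>0$. Since $h(0)=1$, integration yields
\[
  2\lambda\int_t^\infty\|\nabla u^n_r\|_2^2\,\md r\le h(t)\le(1+\kappa t)^{-d/2}.
\]
As $n\to\infty$, Fatou's lemma gives \eqref{eq:energy2} and $\|u_t\|_2^2\le c\,(1+t)^{-d/2}$. The latter bound, applied to the shifts of $\omega$ and of $\tilde\omega$, is \eqref{eq:l2}, by \eqref{eq:basic} and Lemma~\ref{lem:kernel}-(ii). To get \eqref{eq:sup}, split the kernel at time $s+t/2$ and use the Cauchy--Schwarz inequality and \eqref{eq:l2}.
\end{proof}

The next estimate is the $\ell^1$-counterpart of \eqref{eq:energy2}. Large conductances enter it only through the mean jump rate of the walk,
\[
  M^\omega_t:=\sum_x\mu^\omega_t(x)\,u_t(x)\in[0,\infty].
\]

\begin{prop}\label{prop:l1}
For every $T>0$,
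\begin{equation}\label{eq:energy1}
  \int_0^T\sqrt{1+t}\;\|\nabla u_t\|_1^2\,\md t
  \le c+c\int_0^T\frac{1+M^\omega_t}{\sqrt{1+t}}\,\md t.
\end{equation}
\end{prop}

\begin{proof}
Fix $n$ and put $v_t:=u^n_t$, $\theta:=1/d\in(0,1]$ and $w_t(x):=1+t+|x|^2$. Consider the finite sums
\[
  F(t):=\sum_xw_t(x)\,v_t(x)^{1+\theta},
  \qquad
  I(t):=\sum_{(x,y)\in D(v_t)}w_t(x)\,\frac{(v_t(x)-v_t(y))^2}{v_t(x)^{1-\theta}},
\]
and note that $v_t(x)>0$ in each term of $I(t)$. We drop the index $t$ from $v$ and $w$.

\emph{Step 1.} We bound $I$ by differentiating $F$. Let $(x,y)\in D(v)$, $a:=v(x)$ and $b:=v(y)$. Concavity gives $a^\theta-b^\theta\ge\theta a^{\theta-1}(a-b)$. Moreover, $|w(x)-w(y)|\le2|x|+1\le3\sqrt{w(x)}$. With $\xi:=\sqrt{w(x)}\,(a-b)$ we therefore have
\begin{align*}
  (a-b)\bigl(w(x)a^\theta-w(y)b^\theta\bigr)
  &=(a-b)\Bigl(w(x)\bigl(a^\theta-b^\theta\bigr)+\bigl(w(x)-w(y)\bigr)b^\theta\Bigr)\\
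  &\ge a^{\theta-1}\bigl(\theta\xi^2-3\xi a\bigr)
  \;\ge\;\frac\theta2\,a^{\theta-1}\xi^2-\frac9{2\theta}\,a^{1+\theta},
\end{align*}
the last step being $(\theta\xi-3a)^2\ge0$. Multiply by $\omega_t(x,y)$ and sum over $D(v)$. By \eqref{eq:parts} with $f=v$ and $g=wv^\theta$, for a.e.\ $t$,
\[
  \sum_xw(x)\,v(x)^\theta\,(\mathcal L^\omega_tv)(x)
  \le-\frac{\lambda}{2d}\,I(t)+\frac{9d}2\sum_x\mu^\omega_t(x)\,v(x)^{1+\theta}.
\]
By Lemma~\ref{lem:kernel}-(i), $F$ is locally absolutely continuous. Since $\partial_tw=1$ and $1\le1+\theta\le2$, we obtain, for a.e.\ $t$,
\begin{align*}
  F'(t)&=\sum_xv(x)^{1+\theta}+(1+\theta)\sum_xw(x)\,v(x)^\theta\,(\mathcal L^\omega_tv)(x)\\
  &\le-\frac\lambda{2d}\,I(t)+\sum_x\bigl(1+9d\,\mu^\omega_t(x)\bigr)\,v(x)^{1+\theta}.
\end{align*}
Now $v\le u_t$ and \eqref{eq:sup} imply $v(x)^{1+\theta}\le c\,(1+t)^{-1/2}u_t(x)$. As $F(0)=1$ and $F(T)\ge0$, it follows that
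\begin{equation}\label{eq:I}
  \frac\lambda{2d}\int_0^TI(t)\,\md t\le1+c\int_0^T\frac{1+M^\omega_t}{\sqrt{1+t}}\,\md t.
\end{equation}

\emph{Step 2.} We bound the gradient by $I$. The Cauchy--Schwarz inequality, followed by H\"older's inequality (not needed if $d=1$), gives
\[
  \|\nabla v\|_1^2
  \le I(t)\sum_{(x,y)\in D(v)}\frac{v(x)^{1-\theta}}{w(x)}
  \le2d\,I(t)\,\|v\|_1^{1-\theta}\Bigl(\sum_xw(x)^{-d}\Bigr)^{1/d}.
\]
Here $\|v\|_1\le1$. With $R:=\sqrt{1+t}$, summation over the spheres $|x|=k$ shows that $\sum_xw(x)^{-d}\le c\sum_{k\ge0}(R+k)^{-d-1}\le c\,R^{-d}$. Hence
\[
  \sqrt{1+t}\;\|\nabla u^n_t\|_1^2\le c\,I(t).
\]
Insert this into \eqref{eq:I}, whose right-hand side does not depend on $n$. Fatou's lemma then yields \eqref{eq:energy1}.
\end{proof}

\subsection{Annealed space-derivatives}\label{sec:annealed}
From now on Assumption~\ref{ass:law} is in force. By \eqref{eq:basic} and stationarity, the expectation of $|\nabla^j_{\!x}\,p^\omega_{s,s+t}(y,y')|^q$ depends on $(s,y,y')$ only through $y'-y$. It is therefore immaterial over which of the two space variables we sum: for $|x|=1$, the quantity
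\begin{equation}\label{eq:G}
  G^{j}_{q,x}(t)
  :=\sum_z\mean\Bigl[\bigl|\nabla^j_{\!x}\,p^\omega_{s,s+t}(y,z)\bigr|^q\Bigr]
  =\sum_z\mean\Bigl[\bigl|\nabla^j_{\!x}\,p^\omega_{s,s+t}(z,y)\bigr|^q\Bigr]
\end{equation}
is well defined and independent of $s$ and $y$. In particular, $G^2_{q,x}(t)=\mean\bigl[\|\nabla_{\!x}u_t\|_q^q\bigr]$.

\begin{lemma}\label{lem:stationary}
Let $q\ge1$ and $|x|=1$.
\begin{enumerate}[(i)]
\item The function $t\mapsto G^2_{q,x}(t)$ is non-increasing on $[0,\infty)$.
\item For every $t\ge0$, we have $\mean[M^\omega_t]\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f:=\ind_{\{x\}}-\ind_{\{0\}}$. The second expression in \eqref{eq:G}, with $s=-t$ and $y=0$, reads $G^2_{q,x}(t)=\mean\bigl[\|P^\omega_{-t,0}f\|_q^q\bigr]$. For $t'\ge t$ we have $P^\omega_{-t',0}f=P^\omega_{-t',-t}P^\omega_{-t,0}f$, and $P^\omega_{-t',-t}$ is a contraction of $\ell^q(\Z^d)$.

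(ii) We shift each term in space and use that the column sums are at most one:
\[
  \mean[M^\omega_t]
  =\sum_z\mean\bigl[\mu^\omega_t(z)\,p^\omega_{0,t}(0,z)\bigr]
  =\mean\Bigl[\mu^\omega_t(0)\sum_zp^\omega_{0,t}(-z,0)\Bigr]\le m.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that, for $j\in\{1,2\}$ and $|x|=1$,
\begin{align}
  G^j_{2,x}(t)&\le c\,t^{-(d+2)/2}&&\text{for all }t>0,\label{eq:G2}\\
  G^j_{1,x}(t)&\le c\,\sqrt{1+m}\;t^{-1/2}&&\text{for all }t\ge1.\label{eq:G1}
\end{align}
By Lemma~\ref{lem:kernel}-(ii), $\nabla^1_{\!x}\,p^\omega_{0,t}(y,z)=\nabla^2_{\!x}\,p^{\tilde\omega}_{-t,0}(z,y)$. So $G^1_{q,x}$ is the function $G^2_{q,x}$ associated with the law of $\tilde\omega$, and by Remark~\ref{rem:admissible} we may assume $j=2$. Lemma~\ref{lem:stationary}-(i) and \eqref{eq:energy2} then give
\[
  \frac t2\,G^2_{2,x}(t)\le\int_{t/2}^t\mean\bigl[\|\nabla u_s\|_2^2\bigr]\,\md s\le c\,t^{-d/2},
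\]
which is \eqref{eq:G2}. Likewise, for $s\le t$, Lemma~\ref{lem:stationary}-(i) and Jensen's inequality give $G^2_{1,x}(t)\le\mean[\|\nabla u_s\|_1^2]^{1/2}$. Hence, by Proposition~\ref{prop:l1} and Lemma~\ref{lem:stationary}-(ii),
\[
  \frac23\,t^{3/2}\bigl(G^2_{1,x}(t)\bigr)^2
  \le\int_0^t\sqrt{1+s}\;\mean\bigl[\|\nabla u_s\|_1^2\bigr]\,\md s
  \le c+c\,(1+m)\sqrt t,
\]
and \eqref{eq:G1} follows. We now deduce the three assertions.

(i) By \eqref{eq:basic},
\[
  \nabla^1_{\!x}\,p^\omega_{0,t}(y,y')=\sum_z\nabla^1_{\!x}\,p^\omega_{0,t/2}(y,z)\;p^\omega_{t/2,t}(z,y').
\]
For $\nabla^2_{\!x}$ the same formula holds with the difference on the second factor. In either case, apply the Cauchy--Schwarz inequality in $z$ and bound the undifferentiated factor by \eqref{eq:l2}. Together with \eqref{eq:G} and \eqref{eq:G2}, this gives
\[
  \mean\Bigl[\bigl|\nabla^j_{\!x}\,p^\omega_{0,t}(y,y')\bigr|^2\Bigr]
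  \le c\,t^{-d/2}\,G^j_{2,x}(t/2)\le c\,t^{-(d+1)}.
\]

(ii) By \eqref{eq:G2} and \eqref{eq:G1} there is $C_2=C_2(d,\lambda,m)$ such that $G^j_{1,x}(t)\le C_2\,t^{-1/2}$ and $G^j_{2,x}(t)\le C_2^2\,t^{-(d+2)/2}$ for $t\ge1$. H\"older's inequality, for the product of $\prob$ and the counting measure, yields for $q\in[1,2]$
\[
  G^j_{q,x}(t)\le\bigl(G^j_{1,x}(t)\bigr)^{2-q}\bigl(G^j_{2,x}(t)\bigr)^{q-1}
  \le C_2^q\;t^{-(q+d(q-1))/2}.
\]
Taking the $q$-th root gives \eqref{eq:sum}.

(iii) Since $\bar p_{0,t}(y,y')$ is a function of $y'-y$, we have $\nabla^2_{\!x}\nabla^2_{\!x'}\,\bar p_{0,t}=\nabla^1_{\!-x}\nabla^2_{\!x'}\,\bar p_{0,t}$. This implies the first inequality in \eqref{eq:second}. For the second one, write
\[
  \nabla^1_{\!-x}\nabla^2_{\!x'}\,p^\omega_{0,t}(y,y')
  =\sum_z\nabla^1_{\!-x}\,p^\omega_{0,t/2}(y,z)\;\nabla^2_{\!x'}\,p^\omega_{t/2,t}(z,y').
\]
By the Cauchy--Schwarz inequality in $(\omega,z)$, \eqref{eq:G} and \eqref{eq:G2},
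\[
  \mean\Bigl[\bigl|\nabla^1_{\!-x}\nabla^2_{\!x'}\,p^\omega_{0,t}(y,y')\bigr|\Bigr]
  \le\bigl(G^1_{2,-x}(t/2)\,G^2_{2,x'}(t/2)\bigr)^{1/2}\le c\,t^{-(d+2)/2}.
  \qedhere
\]
\end{proof}

\appendix
\section{Forward equation and time reversal}\label{app:kernel}

The argument is the usual one for chains on a finite state space, cf.\ \cite[Appendix~A]{DKS23}.

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Fix $n$. For $x,y\in B_n$, let $K_{s,t}(x,y)$ be the probability under $\Prob^\omega_{s,x}$ that the walk stays in $B_n$ during $[s,t]$ and that $X_t=y$. Let $Q_t$ be the symmetric matrix on $B_n$ with entries $\omega_t(x,y)-\mu^\omega_t(x)\ind_{\{x=y\}}$, and put $A_s(x):=\int_0^s\mu^\omega_r(x)\,\md r$. Conditioning on the first jump gives
\[
  \me^{-A_s(x)}K_{s,t}(x,y)
  =\me^{-A_t(x)}\ind_{\{x=y\}}
  +\int_s^t\me^{-A_r(x)}\sum_{z\in B_n}\omega_r(x,z)\,K_{r,t}(z,y)\,\md r.
\]
So $s\mapsto K_{s,t}$ is locally absolutely continuous on $(-\infty,t]$, with $\partial_sK_{s,t}=-Q_sK_{s,t}$ a.e.

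Let $\tilde K$ be the corresponding matrices for $\tilde\omega$. Fix $s$ and, for $r\ge s$, let $V_r$ be the transpose of $\tilde K_{-r,-s}$. Then $V_s$ is the identity. By the previous paragraph, applied to $\tilde\omega$, and by the symmetry of $Q_r$, the function $V$ is locally absolutely continuous with $\partial_rV_r=V_rQ_r$ a.e. Consequently $r\mapsto V_rK_{r,t}$ is constant on $[s,t]$, that is, $K_{s,t}=V_t$. Letting $n\to\infty$ in this identity proves (ii). For $s=0$ it shows that $\partial_tK_{0,t}=K_{0,t}Q_t$ a.e., and the row of this equation indexed by $0$ is (i).
\end{proof}

\end{document}
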